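# Symmetric fibred links are real algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti and Shiota conjectured that every fibred link in $S^3$ is the link of an isolated critical point of a polynomial map $\mathbb R^4\to\mathbb R^2$. We prove this for every fibred link that is preserved, up to overall orientation, by an involution of $S^3$. This settles the conjecture for strongly invertible links, graph links, tunnel number one knots, and all invertible or amphichiral hyperbolic knots. We also show that the symmetry may be broken by plumbing Hopf bands.

## 1. Introduction

A link is *real algebraic* if it is the link of a polynomial map $f:(\mathbb R^4,0)\to(\mathbb R^2,0)$ with an isolated critical point at $0$. Milnor [Mi] proved that such links are fibred and raised the problem of constructing examples. Benedetti and Shiota [BS] conjectured that every fibred link is real algebraic.

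### Previous results

Besides links of complex plane curve singularities, the main families known to be real algebraic are the following.

* Fibred links whose fibration is equivariant under the antipodal map, including the sums $K\#K$ (Looijenga [Lo]).
* The figure-eight knot and the Borromean rings (Perron [Pe], Rudolph [R1]).
* Fibred links of germs $f\bar g$ with $f,g$ holomorphic (Pichon [Pi], Pichon–Seade [PS]).
* Closures of squares of homogeneous and P-fibred braids, and nested versions of these (Bode [B1, B2], Araújo dos Santos–Bode–Sanchez Quiceno [ABS]). These are particular links of period two.
* Closures of T-homogeneous braids and, more generally, of braids obtained by inserting "inner loops" into certain odd P-fibred braids (Bode [B3]).

### New results

**Theorem A.** *Let $L\subset S^3$ be an oriented fibred link. Suppose a smooth involution $\iota\ne\mathrm{id}$ of $S^3$ maps $L$ to $L$ or to $-L$. Then $L$ is real algebraic. The two components of $f$ can be chosen weighted homogeneous for one system of weights in $\{1,2\}$, with $0$ the only critical point in $\mathbb R^4$.*

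The involution may have fixed points and may reverse the orientation of $S^3$. No braid presentation is assumed.

**Corollary B.** *In each of the following classes, a link is real algebraic if and only if it is fibred:*

1. *strongly invertible links, including all tunnel number one knots and all links of divides;*
2. *knots of period two, and strongly positive or negative amphichiral knots;*
3. *hyperbolic knots with symmetry group of even order, including all invertible and all amphichiral hyperbolic knots;*
4. *graph links with arbitrary orientations, including all iterated torus links and all links at infinity of reduced complex plane curves.*

To state the general result, call a smooth map $g:S^3\to\mathbb C=\mathbb R^2$ an *open book map* if
$$
dg_p(T_pS^3)+\mathbb R\,g(p)=\mathbb R^2\qquad\text{for all }p. \tag{1}
$$
Equivalently, $0$ is a regular value and $g/|g|$ is a submersion off the binding $g^{-1}(0)$. Fibred links are exactly the bindings of such maps. Condition (1) is $C^1$-open and is preserved when $g$ is multiplied by a positive function. The pages $F_\theta=g^{-1}(\mathbb R_{\ge0}e^{i\theta})$ are connected.

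We call $g$ *symmetric* if $g\circ\iota=\rho\circ g$ for a smooth involution $\iota\neq\mathrm{id}$ and some $\rho\in O(2)$. After rotating the target, $\rho$ is $1$, $-1$, or complex conjugation $\kappa$.

Plumbing a Hopf band along a properly embedded arc in a page changes an open book only near that arc. It can therefore be done simultaneously along disjoint arcs, even if they lie in different pages.

**Theorem C.** *Let $g$ be a symmetric open book map. Let $\alpha_1,\dots,\alpha_m$, $m\ge0$, be properly embedded arcs in pages, such that the $2m$ arcs $\alpha_j,\iota\alpha_j$ are pairwise disjoint. If $\rho=\kappa$, assume that these pages have $\theta\in\frac\pi2\mathbb Z$. Then plumbing Hopf bands of arbitrary signs along $\alpha_1,\dots,\alpha_m$ gives a real algebraic link.*

Nothing is plumbed along the arcs $\iota\alpha_j$, so the resulting link need not be symmetric.

**Corollary D.** *Plumbing Hopf bands along any system of disjoint arcs in the fibre surface of a strongly invertible fibred link gives a real algebraic link.*

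For the unknot with the antipodal map, Theorem C gives all Hopf-plumbed baskets. By [R2], this recovers the realizability of T-homogeneous braids from [B3].

We do not prove the full conjecture. Fibred links with no involution are covered only when Theorem C applies.

### Method

Bodin [Bod] decides whether a link at infinity is fibred by passing to a resolution and studying $f/|f|$ along the divisor. The fibration is controlled by the restriction of the resolved map to the dicritical components, together with local models at finitely many special points.

Our construction, over $\mathbb R$, has a loosely similar shape. We choose a weighted blow-up of $\mathbb R^4$ adapted to $\iota$, and *prescribe* the resolved map on the exceptional divisor. It is the given open book, with one special point for each Hopf band.

Approximation followed by homogenization is Looijenga's technique [Lo]. The new points are the treatment of the fixed set (Lemmas 1 and 2) and the use of two different degrees for the components of $f$. The latter is what admits strong inversions. Resolving a singular leading term by a term of higher degree is an idea from [B3]. Describing Hopf plumbing by an extra half twist is classical; see [MoM].

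## 2. Normal form along the fixed set

Every smooth involution of $S^3$ is smoothly conjugate to an orthogonal one (see [DL]). Real algebraic links are closed under mirror images, so we need not track the orientation of $S^3$.

Let $k\in\{1,2,3,4\}$ be the multiplicity of the eigenvalue $-1$. Write $\mathbb R^4=\mathbb R^k\times\mathbb R^{4-k}$ and put
$$
t\cdot(x,y)=(tx,t^2y),\qquad Q=|x|^4+|y|^2,\qquad S=\{Q=1\}.
$$
From now on, "homogeneous" and "degree" refer to these weights. We identify $(S^3,\iota)$ with $S$ and the involution $(x,y)\mapsto(-x,y)$. The fixed set is $\Phi=S\cap\{x=0\}$. Near $\Phi$ we use the coordinates $x$ and $\omega=y/|y|$.

The weighted blow-up is the map $S\times\mathbb R\to\mathbb R^4$, $(p,t)\mapsto t\cdot p$. It identifies $(p,t)$ with $(\iota p,-t)$, and it restricts to a diffeomorphism $S\times(0,\infty)\to\mathbb R^4\setminus0$.

For $d\in\mathbb Z/4$, let $\mathcal P_d$ be the set of restrictions to $S$ of real homogeneous polynomials of degree congruent to $d$ mod $4$. Since $Q=1$ on $S$, each element of $\mathcal P_d$ has a representative of every sufficiently large degree congruent to $d$. Hence $\mathcal P_d$ is a vector space, and $\mathcal P_d\mathcal P_{d'}\subset\mathcal P_{d+d'}$. Its elements have parity $(-1)^d$ under $\iota$.

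**Lemma 1.** *Let $g=a+ib$ be a symmetric open book map on $S$. We can compose $g$ with an equivariant diffeomorphism, multiply it by an invariant positive function, and then make an arbitrarily $C^1$-small equivariant change supported arbitrarily near $\Phi$, so that the following hold for some $d,d'\in\mathbb Z/4$:*

* *$a$ and $b$ have parities $(-1)^d$ and $(-1)^{d'}$;*
* *near $\Phi$, they agree with elements of $\mathcal P_d$ and $\mathcal P_{d'}$;*
* *$d=d'$ if $\rho=\pm1$.*

*Proof.* It suffices to match the 1-jet of $g$ along $\Phi$ with that of a polynomial model $g_*$. Indeed, let $\beta$ be a bump function equal to $1$ near $0$. Then $g-\beta(|x|/\delta)(g-g_*)$ equals $g_*$ near $\Phi$, and tends to $g$ in $C^1$ as $\delta\to0$.

We use two kinds of equivariant diffeomorphisms. First, every diffeomorphism of $\Phi$ extends equivariantly, since it is isotopic to an orthogonal map (by Smale's theorem when $\Phi=S^2$). Second, let $C_\tau:\Phi\to GL_k(\mathbb R)$ be a smooth homotopy with $C_0=I$. Integrating the vector field $\beta(|x|/\delta)\dot C_\tau C_\tau^{-1}x$ gives an equivariant diffeomorphism that fixes $\Phi$ and has normal derivative $C_1$.

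Along $\Phi$, an odd function vanishes and an even function has zero normal derivative. We now go through the cases.

**Case $k=4$.** The set $\Phi$ is empty. Take $(d,d')=(0,0),(1,1),(0,1)$ for $\rho=1,-1,\kappa$ respectively.

**Case $k=3$.** Here $\Phi=\{y=\pm1\}$. Condition (1) excludes $\rho=1$.

* If $\rho=-1$, then $da$ and $db$ are independent at both points. Linear changes of $x$ with positive determinant give the model $(x_1,x_2)$.
* If $\rho=\kappa$, then (1) gives $a\neq0$ and $db\ne0$ at both points. Scaling and linear changes give the model $(\pm1,x_1)$ or $(\pm y,x_1)$.

**Case $k=2$.** Regard $x$ and $y$ as complex numbers. Write $y^{[n]}=y^n$ for $n\ge0$, and $y^{[n]}=\bar y^{|n|}$ for $n<0$.

* If $\rho=1$, then (1) says that $g\neq0$ on the circle $\Phi$ and that $g/|g|:\Phi\to S^1$ is a covering. After reparametrizing and scaling, $g|_\Phi=\omega^n$. The model is $y^{[n]}$.
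* If $\rho=-1$, the normal derivative of $g$ is a loop in $GL_2(\mathbb R)$. It is homotopic to $x\mapsto\omega^nx$ or to $x\mapsto\omega^n\bar x$. A diffeomorphism of the second kind gives the model $y^{[n]}x$ or $y^{[n]}\bar x$.
* If $\rho=\kappa$, then (1) says that $a|_\Phi$ has only simple zeros and that the normal derivative of $b$ never vanishes. Let $2l$ be the number of zeros. After reparametrizing and scaling, $a|_\Phi=\pm\operatorname{Re}\omega^l$. The normal derivative of $b$ is $x\mapsto\operatorname{Re}(c(\omega)x)$ for some $c:\Phi\to\mathbb C^*$, of degree $n$ say. Since $\omega^n/c$ is null-homotopic, we can arrange that $c=\omega^n$. The model is
$$\bigl(\pm\operatorname{Re}y^l,\ \operatorname{Re}(y^{[n]}x)\bigr).$$

**Case $k=1$.** Here $\Phi=S^2$. Condition (1) excludes $\rho=-1$.

* If $\rho=1$, then $g|_\Phi$ itself satisfies (1). Removing small discs $\{|g|<\varepsilon\}$ leaves a surface that fibres over $S^1$. It has Euler characteristic zero, so there are two zeros and the surface is an annulus fibred by intervals. Use $g$ as a coordinate on the two discs and extend along the intervals. After scaling, this gives the model $(y_1,y_2)$.
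* If $\rho=\kappa$, the connected surface $\{b=0\}=F_0\cup F_\pi$ contains $\Phi$, hence equals it. Both pages are connected, so the binding is a single circle in $\Phi$. The normal derivative of $b$ is nonzero. Reparametrizing $\Phi$, scaling $g$ and rescaling $x$ give the model $(y_1,\pm x)$.

Every model has homogeneous components, and their degrees are equal when $\rho=\pm1$. ∎

The arcs in Theorem C avoid $\Phi$, because $\alpha_j\cap\iota\alpha_j=\emptyset$. So the changes in Lemma 1 do not affect the link to be realized. We assume from now on that they have been made.

## 3. Approximation in a fixed degree modulo 4

Parity only determines the degree modulo $2$. The next lemma shows that, away from $\Phi$, fixing the degree modulo $4$ imposes no further condition.

**Lemma 2.** *Let $h\in C^\infty(S)$ have parity $(-1)^d$ and agree near $\Phi$ with an element of $\mathcal P_d$. Let $Z\subset S\setminus\Phi$ be finite. Then $h$ is a $C^\infty$-limit of elements of $\mathcal P_d$ that have the same 4-jets as $h$ on $Z$.*

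*Proof.* Subtracting an element of $\mathcal P_d$, we may assume that $h$ vanishes near $\Phi$. Put $q=|x|^2$, so that $q\in\mathcal P_2$ and $q^2\in\mathcal P_0$. Choose $\chi\in C^\infty[0,1]$ that vanishes near $0$ and satisfies $\chi(q^2)h=h$. Then $\chi_1(\tau)=\chi(\tau)/\sqrt\tau$ is also smooth.

By Weierstrass approximation and averaging, there are polynomials $P$ of parity $(-1)^d$ tending to $h$ in $C^\infty(S)$. Then $\chi(q^2)P\to h$ as well. Sorting monomials by degree gives $P=P'+P''$ with $P'\in\mathcal P_d$ and $P''\in\mathcal P_{d+2}$. Since $q\ge0$,
$$
\chi(q^2)P=\chi(q^2)\,P'+\chi_1(q^2)\,qP''.
$$
For fixed $P$, approximate $\chi$ and $\chi_1$ by polynomials in one variable. This shows that the right side lies in the closure of $\mathcal P_d$. Hence so does $h$.

Let $J$ be the linear map taking a function to its 4-jets on $Z$. The space $J(\mathcal P_d)$ is finite-dimensional, hence closed, so it contains $Jh$. Choose a linear right inverse $R:J(\mathcal P_d)\to\mathcal P_d$. If $h_\nu\in\mathcal P_d$ tend to $h$, then $h_\nu+R(Jh-Jh_\nu)$ are the required approximations. ∎

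## 4. A degeneration that plumbs a Hopf band

We first put an open book in a standard form near an arc. Let $D=\{u\in\mathbb C:|u|\le10\}$.

**Lemma 3.** *Let $\alpha$ be a properly embedded arc in the page $F_\pi$ of an open book map $g$, and let $U$ be a neighbourhood of $\alpha$. For small $\varepsilon>0$ there is an embedding $j:D\times[-\varepsilon,\varepsilon]\to U$, of either prescribed orientation, such that*
$$
j([-1,1]\times\{0\})=\alpha,\qquad g\circ j=\mu\cdot(u^2-e^{is}),
$$
*where $\mu$ is smooth and positive.*

*Proof.* Write $g=a+ib$. Choose a function $w_1$ near $\alpha$ that maps $\alpha$ diffeomorphically onto $[-1,1]$ and equals $-\sqrt{1+a}$ and $\sqrt{1+a}$ near the two endpoints. Then $\mu_0=a/(w_1^2-1)$ extends to a smooth positive function near $\alpha$. Put $w_2=b/\mu_0$.

By (1), $db\ne0$ along $\alpha$. So $dw_1$ and $dw_2$ are independent there, and we can complete them to coordinates by a function $w_3$ vanishing on $\alpha$. In these coordinates
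$$g=\mu_0\,(w_1^2-1+iw_2).$$
Changing the sign of $w_3$ reverses the orientation.

The same argument applies to $u^2-e^{is}$, which satisfies (1), and to the arc $\alpha_0=[-1,1]\times\{0\}$. Comparing the two charts gives an embedding $j_0$ with the required properties, defined on some neighbourhood $U_0$ of $\alpha_0$.

To enlarge the domain, use the flow
$$\dot u=-\bar u\,(u^2-e^{is}),\qquad \dot s=0.$$
It points into $D$ along $\partial D$. It multiplies $u^2-e^{is}$ by a smooth positive function, because
$$\tfrac{d}{d\tau}(u^2-e^{is})=-2|u|^2(u^2-e^{is}).$$
For $s=0$ and $u=u_1+iu_2$, it reads
$$\dot u_1=(1-|u|^2)u_1,\qquad \dot u_2=-(1+|u|^2)u_2.$$
So it preserves $\alpha_0$ and attracts $D\times\{0\}$ uniformly to $\alpha_0$. For large $\tau$, and then small $\varepsilon$, the time-$\tau$ map sends $D\times[-\varepsilon,\varepsilon]$ into $U_0$. Compose it with $j_0$. ∎

Our local model is $u^2-v_t(s)$, where
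$$
v_t(s)=(s^2-t)+i(s^3-3ts).
$$
Writing $'$ for $\partial_s$, we have
$$
\det(v_t,v_t')=3(s^2-t)^2-2s^2(s^2-3t)=s^4+3t^2. \tag{2}
$$
Thus $\arg v_t$ is strictly increasing for *both* signs of $t\neq0$. For $t<0$ the curve stays in the right half-plane. For $t>0$ it makes one extra turn around $0$: it crosses the positive real axis at $s=\pm\sqrt{3t}$ and the negative real axis at $s=0$.

**Proposition 4.** *In the situation of Theorem C, there are a finite set $Z\subset S\setminus\Phi$ and a smooth map $G(p,t)=G_0(p)+tG_1(p)$ to $\mathbb C$ with the following properties.*

1. *$G(\iota p,-t)=\rho\,G(p,t)$. Near $\Phi$ we have $G_0=g$ and $G_1=0$.*
2. *$G_0$ satisfies (1) on $S\setminus Z$.*
3. *In coordinates $(u,s)$ centred at any point of $Z$, we have $G=T(u^2-v_{\pm t}(s))$ with $T\in O(2)$. If $\rho=\kappa$, then $T$ preserves the union of the two coordinate axes.*
4. *For small $t>0$, the zero set of $G(\cdot,t)$ is isotopic to the plumbed link of Theorem C.*

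*Proof.* For each given arc $\alpha\subset F_\theta$, let $T$ be the rotation by $\theta-\pi$, and apply Lemma 3 to $T^{-1}g$. Choose the resulting boxes so that they and their images under $\iota$ are pairwise disjoint. Multiply $g$ by an invariant positive function, equal to $1$ near $\Phi$, so that $g=T(u^2-e^{is})$ on each box. We may assume $\varepsilon<\pi/2$.

Note that $v_0(s)=s^2\sqrt{1+s^2}\,e^{i\arctan s}$. So we can choose a smooth path $V_0=re^{i\varphi}$ on $[-\varepsilon,\varepsilon]$ such that:

* $V_0=v_0$ near $0$, while $r=1$ and $\varphi(s)=s$ near $\pm\varepsilon$;
* $\varphi'>0$ everywhere, and $0<r\le1$ for $s\ne0$.

Let $\beta(s)$ equal $1$ near $0$ and be supported where $V_0=v_0$. Put $V_t=V_0-t\beta(s)(1+3is)$, so that $V_t=v_t$ near $s=0$.

Choose $\chi:D\to[0,1]$ equal to $1$ for $|u|\le3$ and to $0$ for $|u|\ge9$, with $|d\chi|\le\frac14$. On the box define
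$$
G=T\bigl(u^2-e^{is}-\chi(u)(V_t(s)-e^{is})\bigr).
$$
Define $G$ on the image of the box by the symmetry in property 1, and put $G=g$ elsewhere. Let $Z$ consist of the centres of all the boxes and their images. Properties 1 and 3 are immediate.

For small $|t|$ we have $|V_t-e^{is}|\le3$. So where $|u|\ge3$, the map $G$ is nonzero and its $u$-derivative is invertible. The $u$-derivative is also invertible for $0<|u|\le3$. On $u=0$, condition (1) reads $\det(V_t,V_t')\neq0$. This holds for $t=0$ and $s\ne0$, which proves property 2. By (2) and compactness, it also holds for all $s$ when $t\ne0$ is small.

The zero set in the box is the two-strand braid $u^2=V_t(s)$. Up to isotopy, the page of angle $\theta$ is $\{u^2\in V_t(s)+\mathbb R_{\le0}\}$. It consists of two sheets, joined by one half-twisted band for each $s$ at which $V_t(s)$ is positive real. These bands all have the same sign, since $\arg V_t$ is increasing.

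The original path $e^{is}$ gives one band, with cocore $\alpha$. For small $t<0$, the path $V_t$ has the same total change of argument, and the picture is unchanged up to isotopy. For small $t>0$ there is one extra turn, so the band is replaced by two consecutive bands of the same sign. This is Hopf plumbing along $\alpha$. Its sign is determined by the orientation of the box, which we are free to choose.

For $t>0$ the image box has parameter $-t$, so nothing is plumbed there. This proves property 4. ∎

If $m=0$, we simply have $G=g$ and $Z=\emptyset$.

## 5. Proof of Theorem C

Choose $e\in\{0,1,2,3\}$ with $e\equiv d'-d \pmod 4$. Thus $e=0$ when $\rho=\pm1$. For a smooth map $H=(H^1,H^2):S\times\mathbb R\to\mathbb R^2$ and $1\le N\le\infty$, define $M_NH(p,t):T_pS\oplus\mathbb R\to\mathbb R^2$ by
$$
(w,c)\longmapsto d_pH(w)+c\Bigl[H+\frac1N\bigl(t\,\partial_tH+e\,(0,H^2)\bigr)\Bigr].
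$$
This operator is linear in $H$, and it has two properties.

* For finite $N$ and $t>0$, the map $(t^NH^1,\ t^{N+e}H^2)$ is a submersion at $(p,t)$ exactly when $M_NH(p,t)$ is surjective. To see this, divide the two rows of the Jacobian by $t^N$ and $t^{N+e}$, and multiply the last column by $t/N$.
* Surjectivity of $M_\infty H$ is condition (1) for $H(\cdot,t)$.

Let $\sigma(M)=\min_{|\xi|=1}|\xi\circ M|$, the minimum over unit covectors on $\mathbb R^2$. This is a 1-Lipschitz function of $M$, positive exactly when $M$ is surjective. Let $\delta(p,t)$ be the distance to $Z\times\{0\}$, with $\delta=1$ if $Z$ is empty.

**Lemma 5.** *There are $c,t_0,N_0>0$ such that $\sigma(M_NG)\ge c\,\delta^4$ whenever $|t|\le t_0$ and $N_0\le N\le\infty$.*

*Proof.* Outside any fixed neighbourhood of $Z$, this follows from property 2 and compactness, by continuity at $(t,1/N)=(0,0)$.

Near a point of $Z$, use the coordinates of property 3. They change $\sigma$ and $\delta$ only by bounded factors. Replacing $t$ by $-t$ preserves $t\partial_t$, so we may take the plus sign. Apply $T^{-1}$, and recall that either $e=0$ or $T$ preserves the union of the axes. The columns of $M_NG$ then are:

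* multiplication by $2u$, in the two $u$-directions;
* $-v_t'$, in the $s$-direction;
* $-C+O(|u|^2)$, where $C=v_t+\frac1N(t\partial_tv_t+e\,\Pi v_t)$ and $\Pi$ is the projection to one of the axes.

All implied constants are independent of $N$.

Let $\xi$ be a unit covector and put $\eta=|\xi\circ M_NG|$. Then $2|u|\le\eta$ and $|\xi(v_t')|\le\eta$, and therefore $|\xi(C)|=O(\eta)$. Since $C$ and $v_t'$ are bounded, $|\det(C,v_t')|=O(\eta)$.

On the other hand,
$$
\det(t\partial_tv_t,v_t')=3t(s^2+t),
$$
$$
\det(\Pi v_t,v_t')=3(s^2-t)^2\quad\text{or}\quad-2s^2(s^2-3t).
$$
Each of these is $O(s^4+t^2)$. By (2), for large $N$ we get $\det(C,v_t')\ge\frac12(s^4+3t^2)$. Hence $\eta\ge c_1(|u|+s^4+t^2)\ge c\,\delta^4$. ∎

**Construction of $f$.** Write $G_\nu=(a_\nu,b_\nu)$ for $\nu=0,1$. By Lemma 1 and property 1, Lemma 2 applies to these four functions. Given $\gamma>0$, it provides
$$
A_0\in\mathcal P_d,\qquad A_1\in\mathcal P_{d+1},\qquad B_0\in\mathcal P_{d'},\qquad B_1\in\mathcal P_{d'+1},
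$$
which are $\gamma$-close in $C^5$ to $a_0,a_1,b_0,b_1$ and have the same 4-jets on $Z$. If $m=0$, take $A_1=B_1=0$. Put
$$\widetilde G=(A_0+tA_1,\ B_0+tB_1).$$

By Taylor's theorem, $\|M_N(\widetilde G-G)\|\le K\gamma\,\delta^4$ for $|t|\le t_0$, where $K$ is independent of $N$ and $\gamma$. Fix $\gamma<c/K$. Lemma 5 then shows that
$$
M_N\bigl((1-\lambda)G+\lambda\widetilde G\bigr)\ \text{ is surjective} \tag{3}
$$
for $0<t\le t_0$, $0\le\lambda\le1$ and $N_0\le N\le\infty$.

Only now do we choose $N$. Take an integer $N\ge\max(N_0,3)$ with $N\equiv d\pmod 4$, so large that $A_0,A_1,B_0,B_1$ have homogeneous representatives of degrees $N$, $N+1$, $N+e$, $N+e+1$. Using these representatives, define
$$
f=(A_0+A_1,\ B_0+B_1):\mathbb R^4\to\mathbb R^2.
$$
Then $f$ and $df$ vanish at $0$, and
$$
f(t\cdot p)=\bigl(t^N\widetilde G^1(p,t),\ t^{N+e}\widetilde G^2(p,t)\bigr).
$$
By (3), $f$ is a submersion on $\{0<Q\le t_0^4\}$. So $0$ is an isolated critical point.

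**The link of $f$.** Fix a small $t>0$. By (3) with $N=\infty$, the segment from $G(\cdot,t)$ to $\widetilde G(\cdot,t)$ consists of open book maps, so their zero sets are isotopic. By property 4, $f^{-1}(0)\cap\{Q=t^4\}$ is the plumbed link.

It remains to pass to round spheres, by the standard argument of [Mi, §3]. Both $Q$ and $|x|^2+|y|^2$ have positive derivative along any analytic arc leaving the origin, for small positive time. By the curve selection lemma, near $0$ their differentials are nonzero and never negatively proportional. This holds both on $\mathbb R^4\setminus0$ and on $f^{-1}(0)\setminus0$. A partition of unity therefore gives a vector field tangent to $f^{-1}(0)$ along which both functions increase. Its flow identifies the link in $\{Q=t^4\}$ with the link in a small round sphere. This proves Theorem C. ∎

When $m=0$, both components of $f$ are homogeneous. The critical set is then invariant under the weighted scaling, so it is exactly $\{0\}$.

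## 6. Proofs of Theorem A and the corollaries

Theorem A follows from the case $m=0$ of Theorem C and the next lemma. The lemma is a form of the equivariant fibration theorem (compare [T, EL]). We derive it here in order to cover all types of involution.

**Lemma 6.** *Under the hypotheses of Theorem A, $L$ is the binding of a symmetric open book map. If $\iota$ is a strong inversion, then $\rho=\kappa$ and the involution fixes only finitely many points of $L$.*

*Proof.* The unknot is clear, so assume $L$ is nontrivial. Let $X$ be the exterior of an invariant tubular neighbourhood of $L$. The fibration class in $H^1(X;\mathbb Z)$ takes the value $1$ on every oriented meridian, so $\iota$ preserves it up to sign.

Let $M$ be the double of $X$, let $r$ be the doubling reflection, and put $\Gamma=\langle\iota,r\rangle$. Then $M$ fibres over the circle with fibre of positive genus, and $\Gamma$ preserves the fibre subgroup. We use two standard results.

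* For a $\Gamma$-invariant metric, the fibre is homotopic to an embedded least area surface, and any two such surfaces are equal or disjoint [FHS]. By [W], the $\Gamma$-orbit of one of them cuts $M$ into products.
* Let $F$ be a closed orientable surface of positive genus. Every smooth finite group action on $F\times I$ preserves some product structure [MS, Theorem 8.1].

Apply the second result to the stabilizer of one piece in each orbit. Transport the product structures by $\Gamma$, and glue them using invariant collars. This gives a fibration $\theta:M\to S^1$ in the given class, equivariant for an isometric action on $S^1$.

The reflection $r$ preserves the class and has fixed points, so $\theta\circ r=\theta$. Hence $\theta$ restricts to an $\iota$-equivariant fibration of $X$, with fibres transverse to $\partial X$.

On $\partial X$, orient the boundary circles of the fibres parallel to $L$. Choose a closed 1-form $\nu_0$ that is positive along these circles, has period $1$ on each of them, and has period $0$ on meridians. Put $\nu=\frac12(\nu_0\pm\iota^*\nu_0)$, according as $\iota L=\pm L$. Then $\nu$ has the same properties, and $\iota^*\nu=\pm\nu$.

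The functions $\phi=\int\nu$ and $\theta$ identify each boundary torus with $S^1\times S^1$. In these coordinates $\iota$ acts by isometries of the two factors, and the circles $\phi=\mathrm{const}$ are meridians. Reglue solid tori with coordinates $(\phi,Re^{i\theta})$, using an invariant collar tangent to the fibres, and extend $\iota$ linearly. This recovers $(S^3,L)$ with a smooth involution.

Multiplying $e^{i\theta}$ by an invariant function that is positive off $L$ and equals $R$ near $L$ gives the required map. A strong inversion reverses the meridians and every component of $L$, which gives the last assertion. ∎

**Proof of Corollary B.** Real algebraic links are fibred [Mi]. For the converse, we exhibit an involution as in Theorem A.

(1) A strong inversion maps $L$ to $-L$. A tunnel number one knot has a strong inversion, induced by the hyperelliptic involution of a genus two Heegaard splitting. The link of a divide [AC] consists of tangent vectors to an immersed plane curve, and $(x,v)\mapsto(x,-v)$ is a strong inversion of it.

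(2) These knots are preserved by an involution by definition. For a knot, the condition on orientations is automatic.

(3) By Mostow rigidity, the symmetry group is finite and is realized by isometries of the complement. It therefore acts smoothly on $(S^3,L)$. A group of even order contains an involution. If the knot is invertible or amphichiral, the group surjects onto $\mathbb Z/2$, so its order is even.

(4) Nonsplit graph links in $S^3$ are obtained from the unknot by cabling, with the core either kept or deleted, and by connected sum [EN, Theorem 9.2]. We show by induction that each is invariant under a half-turn whose axis meets every component twice. Such a half-turn reverses every component, whatever the orientations.

Near a component, the half-turn is $(z,w)\mapsto(\bar z,\bar w)$ on $S^1\times D^2$. For coprime $p,q$ and $0<c<1$, the cable $\{(\tau^p,c\tau^q):|\tau|=1\}$ is invariant and has two fixed points. Different values of $c$ give parallel copies.

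Connected sums can be formed equivariantly at fixed points of the components. Both ways of matching the ends are possible, since the local model has a rotation that commutes with the half-turn and reverses the strand. This completes the induction.

Finally, links at infinity are graph links [N]. ∎

Combined with the theorem of [Bod], part (4) gives an exact criterion. The link at infinity of a reduced curve $\{P=0\}\subset\mathbb C^2$ is real algebraic if and only if every nonzero value of $P$ is regular at infinity.

**Proof of Corollary D.** Take the map from Lemma 6, with $\rho=\kappa$. Fibre surfaces are unique up to isotopy, so we may place the arcs in $F_{\pi/2}$. Their images lie in $F_{-\pi/2}$, so arcs and images can meet only at endpoints. Since $\iota$ fixes only finitely many points of $L$, a small isotopy of the endpoints makes them disjoint. Theorem C now applies. ∎

**Example.** The $(2,1)$-cable of the trefoil is a fibred graph knot, so it is real algebraic. It is neither a Hopf plumbing nor invariant under an involution of the two kinds used in the earlier constructions. Its Alexander polynomial is the irreducible polynomial $\Delta=T^4-T^2+1$, and its Conway polynomial is $1+4z^2+z^4$.

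* It is not a plumbing of Hopf bands. For a genus two plumbing with Conway polynomial $1+cz^2+z^4$, one has $c\not\equiv0\pmod4$ [MM]. In particular it is not T-homogeneous.
* It does not have period two. Since $\Delta$ is irreducible, Murasugi's conditions [Mu] would force $\Delta\equiv1+T+T^2+T^3+T^4\pmod2$.
* It does not have free period two. That would require $\Delta(T^2)=\pm h(T)h(-T)$ for an integer polynomial $h$ [H], but $\Delta(T^2)$ is the 24th cyclotomic polynomial.
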